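\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\g}{\mathbf{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Closed and bounded null geodesics in Kerr spacetimes]{A short proof that Kerr spacetimes have no closed or bounded null geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension of the Kerr black hole to negative radii contains closed causal curves. Sanzeni proved that, even so, none of its null geodesics is closed or stays in a compact set. We give a short proof of this theorem, which consists in looking at the extrema of three explicit functions. A sum-of-squares identity takes the place of the elliptic integrals of the original proof. No classification of the orbits is needed, and the horizons, the axis and the incomplete geodesics require no separate treatment. The argument is the same for every non-zero rotation parameter.
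\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}

\subsection{The Kerr black hole}

The Kerr metrics \cite{Kerr} are stationary and axisymmetric vacuum metrics, labelled by a mass $M>0$ and a rotation parameter $a$. For $0<|a|<M$ they describe rotating black holes. Such a metric can be continued analytically through its two horizons and then through the disk bounded by the ring singularity, into a region where the radial coordinate is negative. The result is the \emph{Kerr-star spacetime} $K^*$. Carter \cite{Carter} observed that this continuation contains closed timelike and closed null curves. One may then ask whether a light ray can follow such a curve or, more generally, remain in a compact set.

\subsection{Results}

A non-constant geodesic $\gamma\colon[s_0,s_1]\to K^*$ is \emph{closed} if $\gamma(s_0)=\gamma(s_1)$ and $\gamma'(s_0)=\kappa\gamma'(s_1)$ for some $\kappa\neq0$. A maximal geodesic is \emph{bounded} if its image lies in a compact subset of $K^*$. We prove the following two statements, with $K^*$ as in Def.~\ref{def:kerr}.

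\begin{thm}\label{thm:closed}
For all $M>0$ and $a\neq0$, no null geodesic of $K^*$ is closed.
\end{thm}

\begin{thm}\label{thm:bounded}
For all $M>0$ and $a\neq0$, no maximal null geodesic of $K^*$ is bounded. In fact, neither half of such a geodesic is contained in a compact subset of $K^*$.
\end{thm}

For $|a|<M$, the absence of closed and of bounded null geodesics is due to Sanzeni \cite[Thms.~1.1 and 1.2]{San}. Sanzeni and Mosani \cite{SM} extended Thm.~\ref{thm:closed} to $|a|\geq M$. Our contribution is the proof. It also gives Thm.~\ref{thm:bounded} for $|a|\geq M$, which is not stated in those papers.

\subsection{Geodesic motion in Kerr spacetimes}

Carter \cite{Carter} separated the geodesic equations of the Kerr metric, and O'Neill's book \cite{ON} studies their solutions in detail. The proof in \cite{San} builds on this theory. It treats the horizons, the axis and the incomplete geodesics individually, and it divides the other null geodesics into five classes according to their constants of motion. The hardest class is that of the \emph{spherical} geodesics, \textit{i.e.} those of constant radius, with negative radius and negative Carter constant $Q$. The time coordinate need not be monotone along them. Its increment over one polar oscillation is therefore written in terms of complete elliptic integrals, and these are compared by means of a hypergeometric transformation. The same computation is invoked in \cite{SM}, and the same strategy is applied to timelike geodesics in \cite{San2}. We know of no other proof.

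We keep from \cite{San} the idea of reducing the problem to spherical geodesics. We also keep two algebraic observations, both proved again below: the convexity of the radial polynomial when $Q<0$, and the inequality mentioned in Rmk.~\ref{rmk:compare}. The main new ingredient is a corrected time function which \emph{is} monotone along the spherical geodesics of negative radius (Prop.~\ref{prop:spherical}). The reduction to these geodesics is done by one sign check at a minimum of the radius (Prop.~\ref{prop:min}). The other tools are standard: the Kerr--Schild time \cite{KS}, Mino's parameter \cite{Mino}, and limit sets, whose use for imprisoned causal curves can be found in \cite{Min}. Apart from basic facts on Hamiltonian systems and ordinary differential equations, everything is derived from the metric.

\subsection{Organization of the paper}

The spacetime is defined in \S\ref{sec:kerr}, and its null geodesic equations are derived in \S\ref{sec:geod}. The three properties of null geodesics on which the proof rests are established in \S\ref{sec:prop}. From them we deduce Thm.~\ref{thm:closed} in \S\ref{sec:closed} and Thm.~\ref{thm:bounded} in \S\ref{sec:bounded}.

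\section{\textbf{The Kerr-star spacetime}}\label{sec:kerr}

Fix $M>0$ and $a\neq0$. On $\R^2\times S^2$, with coordinates $(t^*,r)$ and $(\theta,\phi^*)$, put
\[
z:=a\cos\theta,\qquad \rho^2:=r^2+z^2,\qquad \Delta:=r^2-2Mr+a^2,\qquad \tau:=t^*-r .
\]
The function $\tau$ is the \emph{Kerr--Schild time}. Note that $\Delta>0$ wherever $r<0$.

\begin{defn}[{\cite[\S2.5]{ON}, \cite[\S2]{San}}]\label{def:kerr}
The \emph{Kerr-star spacetime} is the manifold $K^*:=(\R^2\times S^2)\setminus\{\rho=0\}$ with the metric
\[
\g=-\frac{\Delta}{\rho^2}\,\alpha^2+2\,\alpha\,dr+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\,\beta^2,
\]
where $\alpha:=dt^*-a\sin^2\theta\,d\phi^*$, $\beta:=(r^2+a^2)\,d\phi^*-a\,dt^*$, and products are symmetric. The metric extends smoothly over the axis $\{\sin\theta=0\}$. The null vector field $-\partial_r$ gives the time orientation.
\end{defn}

Write a covector of $K^*$ as $\xi=-E\,dt^*+p\,dr+\eta$ with $\eta\in T^*S^2$. Let $|\cdot|$ be the norm of the round unit sphere, and set $L:=\eta(\partial_{\phi^*})$ and
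\begin{equation}\label{eq:PK}
P:=(r^2+a^2)E-aL,\qquad K:=\big|\eta-aE\sin^2\theta\,d\phi^*\big|^2=|\eta|^2-2aEL+a^2E^2\sin^2\theta .
\end{equation}
These functions are smooth on all of $T^*K^*$, because $\partial_{\phi^*}$ and $\sin^2\theta\,d\phi^*$ are smooth on $S^2$.

\begin{lem}\label{lem:inverse}
For every covector $\xi$ we have $\rho^2\,\g^{-1}(\xi,\xi)=\Delta p^2-2Pp+K$.
\end{lem}

\begin{proof}
Let $V:=(r^2+a^2)\partial_{t^*}+a\partial_{\phi^*}$ and $W:=\partial_{\phi^*}+a\sin^2\theta\,\partial_{t^*}$. Off the axis, the frame dual to $(\alpha,dr,d\theta,\beta)$ is $(V/\rho^2,\partial_r,\partial_\theta,W/\rho^2)$. Hence
\[
\rho^2\g^{-1}=\Delta\,\partial_r^2+2\,V\partial_r+\partial_\theta^2+W^2/\sin^2\theta .
\]
Now insert $\xi(V)=-P$ and $\xi(W)=L-aE\sin^2\theta$. The formula extends to the axis by continuity.
\end{proof}

\section{\textbf{Geodesics in Kerr spacetimes}}\label{sec:geod}

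\subsection{Constants of motion}

Consider the Hamiltonian and the set of null covectors
\[
H:=\tfrac12\big(\Delta p^2-2Pp+K\big),\qquad N:=\{\xi\in T^*K^*:\ \xi\neq0,\ H(\xi)=0\}.
\]
By Lemma~\ref{lem:inverse}, $H$ is $\rho^2$ times the geodesic Hamiltonian. Its orbits in $N$ are therefore the lifts $\xi=\g(\gamma',\cdot)$ of the null geodesics $\gamma(s)$, parametrized by the \emph{Mino time} $\lambda$, where $ds=\rho^2d\lambda$. A dot will denote the derivative along the flow of $H$. Thus the dot of a smooth function on $N$ is again a smooth function on $N$.

The energy $E$ and the angular momentum $L$ are conserved, since $H$ does not depend on $t^*$ or $\phi^*$. The function $K$ Poisson commutes with $r,p,E,L$, so it is conserved as well. Hence so are
\[
Q:=K-(L-aE)^2\quad\text{(the \emph{Carter constant})}\qquad\text{and}\qquad \X:=a^2E^2-L^2-Q .
\]

\subsection{Equations of motion}

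The following are Carter's equations \cite{Carter}, in a form that is regular on the horizons and on the axis.

\begin{prop}\label{prop:eq}
Let $R(r):=E^2r^4+\X r^2+2MKr-a^2Q$. Everywhere on $N$,
\begin{gather}
\dot r=\Delta p-P,\qquad \dot p=p\,\big(2Er-(r-M)p\big),\qquad \dot\tau=E\rho^2+2Mrp,\label{eq:ham}\\
\dot r^2=R(r),\qquad \ddot r=\tfrac12R'(r),\label{eq:r}\\
\dot z^2=-E^2z^4+\X z^2+a^2Q,\qquad \ddot z=-2E^2z^3+\X z .\label{eq:z}
\end{gather}
In particular, eliminating $\X$,
\begin{align}
r\ddot r-\dot r^2&=E^2r^4-MKr+a^2Q,\label{eq:logr}\\
z\ddot z-\dot z^2&=-E^2z^4-a^2Q.\label{eq:logz}
\end{align}
\end{prop}

\begin{proof}
Hamilton's equations $\dot r=\partial H/\partial p$, $\dot p=-\partial H/\partial r$ and
\[
\dot t^*=-\partial H/\partial E=(r^2+a^2)p+aL-a^2E\sin^2\theta
\]
give \eqref{eq:ham}. Since $H=0$, we have $\dot r^2=(\Delta p-P)^2=P^2-K\Delta$, which expands to $R(r)$. By \eqref{eq:PK}, $|\eta|^2=Q+L^2+E^2z^2$. Off the axis $\dot\theta=\eta(\partial_\theta)$, so
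\[
\dot z^2=a^2\big(\sin^2\theta\,|\eta|^2-L^2\big)=(a^2-z^2)(Q+L^2+E^2z^2)-a^2L^2,
\]
which is the first equation in \eqref{eq:z}. Differentiating the equations for $\dot r^2$ and $\dot z^2$ gives those for $\ddot r$ and $\ddot z$ at the points off the axis where $\dot r\dot z\neq0$. These points are dense in $N$, because off the axis $\dot r$ and $\dot z$ are non-zero linear functions of $\xi$, and no open piece of a null cone lies in a hyperplane. By continuity, all the equations hold on $N$.
\end{proof}

\section{\textbf{Properties of null geodesics in Kerr spacetimes}}\label{sec:prop}

In this section, null geodesics are parametrized by Mino time on an open interval.

\subsection{The region $r\geq0$}

\begin{prop}\label{prop:time}
At every point of $N$ with $r\geq0$ we have $\dot\tau\neq0$.
\end{prop}

\begin{proof}
The covector $d\tau$ has $E=p=-1$ and $\eta=0$. By Lemma~\ref{lem:inverse},
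\[
\rho^2\g^{-1}(d\tau,d\tau)=\Delta-2(r^2+a^2)+a^2\sin^2\theta=-\rho^2-2Mr<0 .
\]
So the kernel of $d\tau$ is spacelike and contains no null direction.
\end{proof}

\subsection{Null geodesics with a negative minimal radius}

\begin{prop}\label{prop:min}
Let $\gamma$ be a null geodesic along which $r$ attains its minimum at $\lambda=0$, with $r(0)<0$. Then at $\lambda=0$ we have $p\neq0$ and $K=\Delta p^2$. Moreover, $z\neq0$ and $\ddot r\geq0$ along the whole of $\gamma$.
\end{prop}

\begin{proof}
At $\lambda=0$ we have $\dot r=0$ and $\ddot r\geq0$. Hence $P=\Delta p$ by \eqref{eq:ham}, and $H=0$ gives $K=\Delta p^2$. Suppose that $p=0$. Then $P=K=0$, so \eqref{eq:PK} gives $\eta=aE\sin^2\theta\,d\phi^*$ and $0=P=E\rho^2$. This forces $\xi=0$, which is excluded. Thus $p\neq0$ and $K>0$. Evaluating \eqref{eq:logr} at $\lambda=0$, we find
\[
a^2Q=r\ddot r-E^2r^4+MKr<0 .
\]
By \eqref{eq:z}, it follows that $\X z^2=\dot z^2+E^2z^4-a^2Q>0$ along $\gamma$. So $z$ never vanishes and $\X>0$. Then $R''=12E^2r^2+2\X>0$, and since $r(\lambda)\geq r(0)$,
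\[
\ddot r(\lambda)=\tfrac12R'(r(\lambda))\geq\tfrac12R'(r(0))=\ddot r(0)\geq0 .\qedhere
\]
\end{proof}

\subsection{Spherical null geodesics of negative radius}

On the open subset $\{Ez\neq0\}$ of $N$, define
\[
F:=\tau+\frac{\dot z}{2Ez}.
\]
Both $\dot z$ and $E$ are linear in $\xi$, so $F$ does not change when $\xi$ is rescaled.

\begin{prop}\label{prop:spherical}
Along a null geodesic with $r=\mathrm{const}<0$ we have $Ez\neq0$ and
\begin{equation}\label{eq:key}
2Ez^2\,\dot F=\dot\tau^2+M|r|\,(3r^2+a^2)\,p^2>0 .
\end{equation}
\end{prop}

\begin{proof}
Every parameter value is a minimum of $r$, so Prop.~\ref{prop:min} gives $z\neq0$, $p\neq0$ and $K=\Delta p^2$ throughout. As $p=P/\Delta$ is constant, the equation for $\dot p$ in \eqref{eq:ham} yields
\begin{equation}\label{eq:p}
2Er=(r-M)\,p .
\end{equation}
In particular $E\neq0$. Put $B:=Er^2+2Mrp$, so that $\dot\tau=Ez^2+B$. By \eqref{eq:logz},
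\[
2Ez^2\dot F=2Ez^2(Ez^2+B)-E^2z^4-a^2Q=\dot\tau^2+\big(-a^2Q-B^2\big).
\]
By \eqref{eq:logr}, $-a^2Q=E^2r^4-Mr\Delta p^2$. Using $4Er^2=2r(r-M)p$ from \eqref{eq:p}, we get
\[
-a^2Q-B^2=-Mrp\,\big(\Delta p+4Er^2+4Mrp\big)=-Mr\,(3r^2+a^2)\,p^2 .\qedhere
\]
\end{proof}

\begin{oss}\label{rmk:compare}
For $E=1$, the constant $B$ is the quantity $B(r)$ of \cite[\S5.5.3]{San}, where the inequality $-a^2Q>B^2$ is used to compare the coefficients of two elliptic integrals. The term $\dot z/(2Ez)$ returns to its initial value after a full polar oscillation. Integrating $\dot F>0$ therefore recovers the positive time increment obtained there.
\end{oss}

\section{\textbf{Proof of Theorem \ref{thm:closed}}}\label{sec:closed}

Suppose that $\gamma\colon[s_0,s_1]\to K^*$ is a closed null geodesic. Since $K^*$ is time-oriented, the factor $\kappa$ is positive. The maximal extension of $\gamma$ runs through the same loop again and again in both directions, so $\tau$ and $r$ attain their extrema along it.

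At a maximum of $\tau$ we have $r<0$, by Prop.~\ref{prop:time}. The minimum of $r$ is thus negative, and $r$ is a convex function of $\lambda$ by Prop.~\ref{prop:min}. A convex function which attains its maximum on an open interval is constant, so $r=\mathrm{const}<0$. By Prop.~\ref{prop:spherical}, $F$ is then strictly monotone along $\gamma$. But $F$ takes the same value at $s_0$ and $s_1$, because it is invariant under rescaling. This is a contradiction.\qed

\section{\textbf{Proof of Theorem \ref{thm:bounded}}}\label{sec:bounded}

We repeat the argument of \S\ref{sec:closed}, with a limit set in the role of the closed loop.

\subsection{Limit sets of null geodesics}

Let $S:=N/\R_{>0}$ be the bundle of null directions. Its fibres are compact, so the part of $S$ over a compact subset of $K^*$ is compact. Fix a Riemannian metric $\mathbf h$ on $K^*$. Since $H$ is quadratic in $\xi$, its Hamiltonian vector field divided by $|\xi|_{\mathbf h}$ is invariant under positive rescalings, and so descends to a smooth vector field $Y$ on $S$. Up to increasing changes of parameter, the maximal integral curves of $Y$ are the lifts of the maximal null geodesics, complete or not. The functions $\tau$, $r$ and $F$ descend to $S$, and their derivatives along $Y$ are positive multiples of $\dot\tau$, $\dot r$ and $\dot F$.

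Call a subset of $S$ \emph{invariant} if it is a union of maximal integral curves of $Y$. We use the following basic fact on smooth vector fields \cite[Ch.~6]{Te}. If the forward half of a maximal integral curve stays in a compact set, then it is defined for all positive times, and its $\omega$-limit set is non-empty, compact and invariant.

\begin{lem}\label{lem:negative}
Every non-empty compact invariant subset of $S$ contains a point with $r<0$.
\end{lem}

\begin{proof}
At a point where $\tau$ is maximal on the set, invariance gives $\dot\tau=0$. Apply Prop.~\ref{prop:time}.
\end{proof}

\subsection{Conclusion}

Suppose that one half of a maximal null geodesic lies in a compact subset of $K^*$. After reversing the parameter if necessary, it is the forward half. The $\omega$-limit set $\Lambda\subset S$ of its lift is non-empty, compact and invariant.

Let $\gamma$ be the integral curve through a point of $\Lambda$ at which $r|_\Lambda$ is minimal. This minimum is negative by Lemma~\ref{lem:negative}. Since $\gamma$ stays in $\Lambda$, Prop.~\ref{prop:min} applies and gives $\ddot r\geq0$ along $\gamma$. Hence $r$ is non-decreasing from that point on and, being bounded, tends to a limit $r_0$. The $\omega$-limit set $\Lambda_0$ of $\gamma$ is therefore a non-empty compact invariant subset of $\{r=r_0\}$. By Lemma~\ref{lem:negative} again, $r_0<0$.

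So every integral curve in $\Lambda_0$ is the lift of a spherical null geodesic of negative radius. By Prop.~\ref{prop:spherical}, $F$ is defined and smooth near $\Lambda_0$, and $\dot F$ has no zero on $\Lambda_0$. But $F$ attains a maximum on the compact invariant set $\Lambda_0$, and $\dot F=0$ there. This is a contradiction.\qed

\end{document}
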